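\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[all]{xy}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\We}{{\bm \wedge}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\CCosp}{\mathbb{C}\mathrm{osp}}
\newcommand{\CCc}{\mathbb{C}\mathrm{c}}
\newcommand{\Ndt}{\smallskip\noindent}

\begin{document}

\title{Collared cubical cospans and closed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grandis's weak cubical category of {\it collared} cospans rests on the theorem that these can be
concatenated, in every degree and direction. We give a short proof, for arbitrary topological
spaces. A collared cube is presented as one space, with a path issuing from each point of each face;
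the theorem then follows from two applications of an elementary lemma on closed covers. The
original formula for the new collars fails where just one of the two factors is trivial, and we
amend it there.
\end{abstract}

\section*{Introduction}

Grandis's papers \cite{G1, G2, G3} will be called Parts I, II and III; thus III.4.4 means
Subsection 4.4 of \cite{G3}.

Part I organises cubical cospans, concatenated by pushouts, into a symmetric weak cubical category.
Part II introduces collars in degree 1, to make these pushouts homotopically meaningful. The main
theorem of Part III, Theorem III.4.4, says that {\it collared cubical cospans can be concatenated in
any direction, the result being collared again}. It gives the weak cubical category $\CCc_*(\Top)$.

The original proof first concatenates the more general {\it pre-collared} cospans (Thm.\ III.3.4),
using a lemma on cubes of pullbacks and pushouts (III.3.5). In the direction of concatenation, it
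then refers to the proof of Theorem II.2.4, to be repeated in a category of diagrams. The other
directions need a distinction of cases and a computation of images.

None of these steps is used here. We replace the $3^n$ spaces of a cube by the central one, and
view a collar as a family of paths, its {\it tracks}. All the pullback conditions then say one
thing: {\it a track does not enter or leave a face of another direction}. Now, a collar can be
recognised on two closed subspaces which cover the space, provided no track enters or leaves them
(Lemma \ref{2.3}). If $X, Y$ are the centres of two consecutive cubes, and $T \subset X$ is the part
on which the first is trivial in the direction of concatenation, the new centre has two closed
covers
\[
Z \;=\; (X \sm T) \cup Y \;=\; X \cup Y.
\]
The first, and its mirror image, settle the direction of concatenation. The second settles all
the others.

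The statement itself needs some care. Taken literally, the formula of III.2.5 gives a non-collared
result when an identity is concatenated with an interval. We change it at the points where it
fails, and only there; the theorem then holds for {\it all} pairs of consecutive collared cubes.
Moreover, III.4.5 describes the transversal maps of $\CCc_*(\Top)$ in two inequivalent ways, and
only one of them can work. Both points are proved in \ref{3.3}.

The presentation on the centre develops two passages of Part III: the remark that, in degree 2,
the central collars determine the others (III.3.2), and the description of cubical cobordisms
(III.6.3), which comes from the $\langle n \rangle$-manifolds of J\"anich and Laures \cite{Ja, La}.
The trivial part of a concatenation is the one found in II.2.4, and our lemma is a variant of the
usual pasting lemma. Related constructions are Morton's collared cobordisms, in degree 2
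\cite{Mo}, and Torzewska's cofibrant cospans, in degree 1 \cite{To}; both have cylinders as
identities.

Section 1 contains the definitions and their reformulation, Section 2 the proof of the theorem.
Section 3 deduces the weak cubical structure; it is the only place where a previous result is
used, namely the formal construction of Part I. The quasi cubical categories of III.5--7 are not
considered. Throughout, $IX = X \times [0,1]$, the indices $\al, \be$ are signs, and no separation
axiom is assumed. The {\it trace} of a subset on a subspace is their intersection.

\section{Collars and tracks}\label{1}

We recall the definition of a collared cubical cospan and rewrite it in terms of the central space.

\subsection{Collars and saturated subspaces}\label{1.1}

Let $B$ be a subspace of $Z$ and $c \colon IB \to Z$ a function with $c(b,0) = b$, not assumed to
be continuous. We call $c(b,-)$, and also its image, the {\it track} of {\it origin} $b$. The
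function $c$ is a {\it collar} in $Z$, with {\it base} $B$, if it is a closed embedding and
$c(B \times [0,1[\,)$ is open in $Z$.

A subspace $S \subset Z$ is {\it saturated} if every track lies in $S$ or misses it, that is, if
$c^{-1}(S) = I(B \cap S)$. Then $c$ has a restriction $c_S \colon I(B \cap S) \to S$, and
\begin{equation}\label{trace}
c(F) \cap S \;=\; c_S(F \cap I(B \cap S)) \qquad (F \subset IB).
\end{equation}

A collar $c$ can be restricted in two ways.

\Ndt (a) If $S$ is saturated, $c_S$ is a collar in $S$: apply (\ref{trace}) to the closed subsets
of $IB$ and to $B \times [0,1[$.

\Ndt (b) If $B'$ is clopen in $B$, the restriction of $c$ to $IB'$ is a collar in $Z$, because $IB'$
is closed in $IB$ and $B' \times [0,1[$ is open in $B \times [0,1[$.

\subsection{Collared cubical cospans}\label{1.2}

The following definitions are those of III.4.1 and III.4.3.

Let $\We$ be the category $-1 \to 0 \leftarrow 1$. An {\it $n$-cospan} is a functor
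$u \colon \We^n \to \Top$. Its spaces are written $X(\bt)$, and $X = X(0,\dots,0)$ is its
{\it centre}. When all the maps of $u$ are embeddings, we view each $X(\bt)$ as a subspace of $X$.
The multi-index $\bt^{\sharp i}$ is $\bt$ with $t_i$ replaced by $0$.

A {\it pre-collared} $n$-cospan $U$ is an $n$-cospan $u$ of embeddings, together with continuous
maps $U(i,\bt) \colon IX(\bt) \to X(\bt^{\sharp i})$, for $t_i \neq 0$, such that
$U(i,\bt)(x,0) = x$ and the following squares are pullbacks
\begin{equation}\label{pb}
\begin{array}{c} \xymatrix @C=30pt @R=22pt {
IX(\bt) \ar[r]^-{\subset} \ar[d]_{U(i,\bt)} & IX(\bt^{\sharp j}) \ar[d]^{U(i,\bt^{\sharp j})} \\
X(\bt^{\sharp i}) \ar[r]_-{\subset} & X(\bt^{\sharp i \sharp j}) }
\end{array}
\qquad (i \neq j; \;\; t_i, t_j \neq 0).
\end{equation}

It is {\it collared} if, for each $i$, there is a decomposition $u = u_0 + u_1$ as a sum, respected
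by the maps $U(i,\bt)$, such that:

\Ndt (i) each $i$-directed ordinary cospan of $u_0$ consists of two homeomorphisms, whose
pre-collars have constant tracks;

\Ndt (ii) in each $i$-directed ordinary cospan of $u_1$, the two pre-collars are collars with
disjoint images.

\subsection{A presentation on the centre}\label{1.3}

When $t_i = \al$ is the only non-zero coordinate of $\bt$, we write $X_i^\al$ for the {\it face}
$X(\bt)$, and $U_i^\al \colon IX_i^\al \to X$ for $U(i,\bt)$. The tracks of $U_i^\al$ are the
{\it $(i,\al)$-tracks} of $U$, or {\it $i$-tracks} if the sign is irrelevant. We put
$T_i(U) = X_i^- \cap X_i^+$.

\begin{prop}
A collared $n$-cospan amounts to an $n$-cospan of embeddings, with $2n$ functions
$U_i^\al \colon IX_i^\al \to X$ such that $U_i^\al(x,0) = x$ and:

\Ndt {\rm (c.1)} $X(\bt)$ is the intersection of the faces $X_i^{t_i}$, for $t_i \neq 0$;

\Ndt {\rm (c.2)} for $j \neq i$, each face $X_j^\be$ is saturated for the $i$-tracks;

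\Ndt {\rm (c.3)} $T_i(U)$ is clopen in $X$, the $i$-tracks with origin in it are constant, and
$U_i^-, U_i^+$ restrict to collars in $X$ with bases $X_i^\al \sm T_i(U)$ and disjoint images.
\end{prop}

\begin{proof}
The squares (\ref{pb}) commute if and only if each $U(i,\bt)$ is a restriction of $U_i^{t_i}$. They
are then pullbacks if and only if
\begin{equation}\label{iff}
U_i^{t_i}(x,s) \in X(\bt^{\sharp i}) \iff x \in X(\bt)
\qquad (x \in X(\bt^{\sharp j}), \; s \in [0,1]).
\end{equation}

Let $U$ be collared. For $s = 0$, (\ref{iff}) gives
$X(\bt) = X(\bt^{\sharp i}) \cap X(\bt^{\sharp j})$, whence (c.1) by induction. When $\bt$ has just
two non-zero coordinates, it gives (c.2). Conditions (i) and (ii), for the cospan
$X_i^- \to X \leftarrow X_i^+$, show that the centre of $u_0$ is $T_i(U)$ and give (c.3).

Conversely, (c.3) makes $U_i^\al$ continuous, and by (c.1) and (c.2) it restricts to maps
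$U(i,\bt)$ satisfying (\ref{iff}). Split each $X(\bt)$ along the clopen set $T_i(U)$, which is
saturated because tracks are connected. Then (i) is clear, and (ii) is \ref{1.1}(a) for the
saturated subspaces $X(\bt) \sm T_i(U)$ with $t_i = 0$.
\end{proof}

Two consequences of (c.3) will be used. First, the faces are closed in $X$, and hence so are all
the $X(\bt)$. Second,
\begin{equation}\label{origin}
\text{\it an $i$-track meets $X_i^- \cup X_i^+$ only in its origin.}
\end{equation}
Indeed, a non-constant $i$-track misses $T_i(U)$, misses the base of the opposite collar by
disjointness, and does not return to its own base by injectivity.

\subsection{Faces and degeneracies}\label{1.4}

The face $\dd_j^\be U$ has centre $X_j^\be$, and keeps the $i$-tracks ($i \neq j$) which lie in it.
The degeneracy $e_jU$ has the centre and tracks of $U$, and a new direction in which both faces are
$X$ and all tracks are constant. The transposition $s_jU$ exchanges the directions $j$ and $j+1$.
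These are the operations of III.4.1. They preserve (c.1)--(c.3), by \ref{1.1}(a) for the faces and
trivially for the others.

\section{Concatenation}\label{2}

In this section $U$ and $V$ are collared $n$-cospans with $\dd_i^+U = \dd_i^-V$. Their underlying
cospans are $u, v$, their centres are $X, Y$, and $A = X_i^+ = Y_i^-$.

\subsection{The new faces and tracks}\label{2.1}

The concatenation $w = u +_i v$ has spaces $Z(\bt) = X(\bt)$ for $t_i = -1$, and $Z(\bt) = Y(\bt)$
for $t_i = 1$. For $t_i = 0$, the space $Z(\bt)$ is the pushout of $X(\bt)$ and $Y(\bt)$ over
$X(\bt) \cap A = Y(\bt) \cap A$.

As $A$ is closed in $X$ and $Y$, these are closed subspaces of the centre $Z$, with $X \cup Y = Z$
and $X \cap Y = A$. A union of two closed subspaces is their pushout over the intersection.
Therefore, for $t_i = 0$, $Z(\bt)$ is the subspace $X(\bt) \cup Y(\bt)$ of $Z$, with traces
$X(\bt)$ on $X$ and $Y(\bt)$ on $Y$. Thus $w$ consists of embeddings, and
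\begin{equation}\label{faces}
Z_i^- = X_i^-, \quad Z_i^+ = Y_i^+, \qquad
Z_j^\al \cap X = X_j^\al, \quad Z_j^\al \cap Y = Y_j^\al \quad (j \neq i).
\end{equation}
Condition (c.1) for $w$ follows: it is read in $X$ if $t_i = -1$, in $Y$ if $t_i = 1$, and on both
traces if $t_i = 0$.

In a direction $j \neq i$ we keep all the old tracks, which agree on $A$:
\begin{equation}\label{Wj}
W_j^\al \;=\; U_j^\al \cup V_j^\al \colon \; IZ_j^\al \to Z.
\end{equation}
In direction $i$, let $T = T_i(U) = X_i^- \cap A$ and $T' = T_i(V) = A \cap Y_i^+$. Where one factor
is trivial, we take the track of the other:
\begin{equation}\label{Wi}
W_i^-(x,s) = \begin{cases} U_i^-(x,s) & x \notin T, \\ V_i^-(x,s) & x \in T, \end{cases}
\qquad
W_i^+(y,s) = \begin{cases} V_i^+(y,s) & y \notin T', \\ U_i^+(y,s) & y \in T'. \end{cases}
\end{equation}

\subsection{The concatenation theorem}\label{2.2}

\begin{thm}
Let $1 \leq i \leq n$, and let $U, V$ be collared $n$-cospans with $\dd_i^+U = \dd_i^-V$. Formulas
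{\rm (\ref{Wj})} and {\rm (\ref{Wi})} make $u +_i v$ into a collared $n$-cospan $W = U +_i V$.
\end{thm}

\begin{proof}
By Proposition \ref{1.3}, three points remain to be checked. The first two use Lemma \ref{2.3},
below.

\Ndt (A) {\it Condition {\rm (c.3)} in direction $i$.}
The set $T_i(W) = T \cap T'$ is clopen in $T$ and in $T'$, hence in $X$ and in $Y$, hence in $Z$.
The $i$-tracks with origin in it are constant.

Consider the other tracks of $W_i^-$, and the closed cover $Z = (X \sm T) \cup Y$. By
(\ref{origin}), a track with origin in $X_i^- \sm T$ lies in $X \sm T$ and misses $Y$, while a track
with origin in $T \sm T'$ lies in $Y$ and misses $X \sm T$. So both subspaces are saturated. In the
first we have the negative collar of $U$. In the second we have the negative collar of $V$,
restricted to the clopen part $T \sm T'$ of its base $A \sm T'$. By \ref{1.1} and the Lemma, $W_i^-$
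restricts to a collar with base $Z_i^- \sm T_i(W)$. The case of $W_i^+$ is symmetric.

Take a track in each of these two collars; their origins are distinct. If they come from the same
factor, they are disjoint by (c.3). Otherwise a common point lies in $X \cap Y = A$, and by
(\ref{origin}) it is the origin of both, which is impossible.

\Ndt (B) {\it Condition {\rm (c.3)} in a direction $j \neq i$.}
By (c.2), a $j$-track of $U$ or $V$ lies in $A$ or misses it. Hence $X$ and $Y$ are saturated for
$W_j^\al$, whose restrictions are $U_j^\al$ and $V_j^\al$. By (\ref{faces}), the traces of $T_j(W)$
are $T_j(U)$ and $T_j(V)$; so it is clopen, with constant $j$-tracks. By the Lemma, the remaining
tracks form two collars. Their images do not meet in $X$ or in $Y$, and are therefore disjoint.

\Ndt (C) {\it Condition {\rm (c.2)}.}
Each track of $W$ is a track of $U$ or $V$, of the same direction. By (\ref{faces}), this gives
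(c.2) for the faces $Z_j^\be$ with $j \neq i$. As to the faces $X_i^-$ and $Y_i^+$, they are
saturated for the $j$-tracks ($j \neq i$) within $X$ and $Y$ respectively; and $X, Y$ are saturated
in $Z$, as seen in (B).
\end{proof}

\subsection{A lemma on closed covers}\label{2.3}

\begin{lemma}
Let $c \colon IB \to Z$ be a function as in {\rm \ref{1.1}}, and let $Z$ be the union of two closed
saturated subspaces $S, S'$. If $c_S$ and $c_{S'}$ are collars, so is $c$.
\end{lemma}

\begin{proof}
The function $c$ is continuous on the closed subspaces $I(B \cap S)$ and $I(B \cap S')$, which cover
$IB$. It is injective, as each of its fibres is a fibre of $c_S$ or $c_{S'}$. Finally, a subset of
$Z$ is closed (resp.\ open) when its traces on $S$ and $S'$ are. By (\ref{trace}), $c(F)$ is
therefore closed for $F$ closed, and open for $F = B \times [0,1[$.
\end{proof}

\section{The weak cubical category}\label{3}

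The tracks of a concatenation can be described without mentioning its direction or the order of the
factors. This gives the cubical laws, associativity and interchange together.

\subsection{Iterated concatenations}\label{3.1}

Formulas (\ref{Wj}) and (\ref{Wi}) amount to one rule, for all directions $k$ and signs $\al$:

\Ndt $(*)$ {\it the non-constant $(k,\al)$-tracks of $W$ are the non-constant $(k,\al)$-tracks of
its factors whose origin lies in $Z_k^\al$.}

\smallskip
Moreover, (\ref{faces}) gives $Z_k^\al \cap X \subset X_k^\al$ and
$Z_k^\al \cap Y \subset Y_k^\al$, also for $k = i$. Thus, in an iterated concatenation, a point of
the final $(k,\al)$-face belongs to the $(k,\al)$-face of every intermediate cube which contains
it. By induction, $(*)$ holds for any iterated concatenation, in any directions.

\subsection{Transversal maps and comparisons}\label{3.2}

We use the following result (I.4.4, summarised in III.1.6), which holds in any category with
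pushouts and does not involve collars. Choose pushouts, those along identities being the trivial
ones. Then cubical cospans, with natural transformations as transversal maps, form a symmetric
weak cubical category $\CCosp_*(\Top)$. Its units are strict. Its comparisons for associativity and
interchange are the canonical isomorphisms of iterated pushouts, which commute with the maps coming
from the factors.

Call a natural transformation between collared $n$-cospans {\it regular} if it takes non-constant
$(k,\al)$-tracks to non-constant $(k,\al)$-tracks, as parametrised paths, for all $k$ and $\al$.
It then commutes with all the pre-collars, since any natural transformation takes $T_k$ into $T_k$.

\begin{cor}
Collared cubical cospans, with all the natural transformations of their underlying cospans, form a
symmetric weak cubical category $\CCc_*(\Top)$ with strict units, whose structure is preserved by
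forgetting collars. Its comparisons are regular, and the regular maps form a symmetric weak cubical
subcategory.
\end{cor}

\begin{proof}
The operations on cubes are given by \ref{1.4} and Theorem \ref{2.2}. The required equations
between cubes hold for the underlying cospans, so it suffices to compare non-constant tracks.
Degeneracies and transpositions only renumber their directions, and a face operator selects those
of the remaining directions whose origin is in that face. This gives the relations of a symmetric
cubical set and, by $(*)$ and (\ref{faces}), the compatibility of $+_i$ with degeneracies,
transpositions and the faces $\dd_j^\be$ for $j \neq i$. The equations $\dd_i^-W = \dd_i^-U$ and
$\dd_i^+W = \dd_i^+V$ follow from (\ref{Wj}). The unit laws follow from $(*)$, since every
non-constant track of $e_i\dd_i^\al U$ is a track of $U$.

The comparisons, their naturality and coherence, and all the other axioms on transversal maps are
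now those of $\CCosp_*(\Top)$.

A comparison preserves the faces and commutes with the embeddings of the factors. By $(*)$ it is
regular, and so is its inverse. Regular maps are closed under concatenation, again by $(*)$. They
plainly contain the identities and are closed under composition, faces, degeneracies and
transpositions.
\end{proof}

\subsection{Comments}\label{3.3}

We finally justify our departures from the wording of Part III. Nothing here is needed for the
proofs above. Let $e$ be the degenerate cospan on a point, and $E$ the cospan
$\{0\} \to [0,1] \leftarrow \{1\}$, collared by the tracks $s/3$ and $1 - s/3$.

\Ndt (a) {\it The new collars.}
In III.2.5 one takes $W_i^- = U_i^-$ and $W_i^+ = V_i^+$ everywhere. If $T = T'$, this is
(\ref{Wi}). If $T \neq T'$, as for $e +_1 E$, it gives a constant $i$-track with origin outside
$T \cap T'$, against (c.3). Thus Theorem III.4.4 is false with the literal formula, and our
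concatenation agrees with that formula in every case where the latter gives a collared cospan.

\Ndt (b) {\it The transversal maps.}
In III.4.5 these are said to be all the natural transformations, as in our Corollary. They are also
presented as all the maps of pre-collared cospans, i.e.\ those which commute with the pre-collars.
The second class is not closed under concatenation, {\it however} collars are assigned to the
pushouts.

Indeed, it contains the collapse $p \colon E \to e$. Suppose that it contains $1 +_1 p$ and
$p +_1 1$, and let $\gamma$ be the negative track of $E +_1 E$, in the centre $[0,2]$. The first map
sends $[1,2]$ to the positive face of $E +_1 e$, so $\gamma$ lies in $[0,1[$, by (\ref{origin}).
The second then sends $\gamma$ to a constant path, whereas the negative track of $e +_1 E$ is
injective. If one wants maps which respect collars, one can take the regular ones, which exclude
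such collapses.

\Ndt (c) {\it Pre-collared cospans.}
We have not placed $\CCc_*(\Top)$ inside a weak cubical category of all pre-collared cospans,
because these cannot always be concatenated when their faces are not closed. For $n = 2$, take the
indiscrete spaces $X = \{x,a\}$ and $Y = \{a,y\}$, with constant tracks and with
\[
X_1^+ = \{a\} = Y_1^-, \qquad X_2^- = \{x\}, \qquad Y_2^- = \{y\},
\]
the other faces being empty. In $u +_1 v$ the centre is indiscrete, while $Z_2^-$ is the discrete
space $\{x,y\}$, which is not embedded in it.

\end{document}
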